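\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Sph}{{\mathbb S}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\Av}{\operatorname{Av}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Ch}{\operatorname{Ch}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\HH}{\operatorname{H}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\KK}{\operatorname{K}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\newtheorem*{example}{Example}

\begin{document}

\title{Index Theory over Foliation Groupoids by Excision}
\author{Claude}
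\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Gorokhovsky--Lott formula for the pairing of a
closed invariant transverse current with the index of a Dirac-type operator
over a foliation groupoid. After twisting by a Bott class, the difference of the
two sides is concentrated in a region where the foliation is a fibration.
Excision moves it to a bundle of round spheres, where it vanishes because the
harmonic forms on a sphere are known. No superconnections, heat kernel
asymptotics, $C^*$-algebras or earlier index theorems are used.
\end{abstract}

\maketitle

\section{Introduction}

A family of elliptic operators has an index in the K-theory of its parameter
space, and one extracts numbers from this index by pairing its Chern character
with closed currents. In noncommutative geometry the parameter space may be
the orbit space of a groupoid, such as the space of leaves of a foliation. The
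index then lies in the K-theory of a smooth convolution algebra, and the
currents are the invariant transverse ones. Connes' book \cite{C} is the
standard reference.

Gorokhovsky and Lott \cite{GL2} computed this pairing in the following setting.
Let $G$ be a foliation groupoid, that is, a Lie groupoid with discrete isotropy
groups. As in \cite{GL2}, we take $G$ to be Hausdorff. Its space of units $M$
has a foliation $\mathcal F$ by the components of the orbits. Let $\rho$ be a
closed transverse current on $M$, invariant under the holonomy of $G$. It
defines a class $\omega_\rho\in\HH^*(BG;o)$, where $o$ is the transverse
orientation character.

Let $G$ act freely, properly and cocompactly on a manifold $P$, over a
submersion $\pi:P\to M$. The quotient $X=P/G$ is a closed manifold, and the
action has a classifying map $\nu:X\to BG$. The vertical tangent bundle of $\pi$
descends to the tangent bundle $TF$ of a foliation $F$ of $X$. Assume that $TF$
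has even rank, a metric and a spin structure, with spinor bundle $S$. Let $V$ be
a Hermitian vector bundle with Hermitian connection on $X$, possibly
$\Z_2$-graded. The fibers of $\pi$ carry a $G$-invariant Dirac-type operator $Q$,
acting on the pullback of $E=S\otimes V$. Let $D$ be the part of $Q$ that goes
from $E^+$ to $E^-$.

\begin{theorem}[{\cite[Theorem 1]{GL2}}]\label{main}
\[
\langle\ch(\Ind D),\rho\rangle=\int_{X}\widehat A(TF)\,\ch(V)\,\nu^*\omega_\rho .
\]
\end{theorem}

The purpose of this paper is to give an elementary proof. Write $\Delta_X(V)$ for
the left side minus the right side. Embed $X$ in $\R^{2k}$ and let $\beta$ be a
Bott class on the sphere $\Sph^{2k}$. The proof is the chain of equalities
\begin{equation}\label{chain}
\Delta_X(V)\int_{\Sph^{2k}}\ch(\beta)
=\Delta_{X\times\Sph^{2k}}(V\boxtimes\beta)=\Delta_Y(u)=0 .
\end{equation}
In the first equality, $\Sph^{2k}$ is only a space of parameters. For the second,
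we slide $\beta$ so that $V\boxtimes\beta$ becomes a class $u$ supported near the
graph of the embedding. Near the graph the foliation is a fibration by discs,
which we complete to a bundle of spheres $Y$. The defect $\Delta$ is local, so it
can be computed on $Y$. The last equality holds because the rational K-theory of
$Y$ is generated over that of the base by two bundles, whose Dirac operators
are the two halves of the fiberwise de Rham operator.

Besides basic facts on spinors and characteristic classes, we use finite
propagation speed, which is already needed to define $\Ind D$, the isomorphism
$\ch:\KK^0\otimes\Q\to\HH^{even}(\,\cdot\,;\Q)$ for closed manifolds \cite{AH},
the Leray--Hirsch theorem, and the Hodge theorem on a round sphere.

There are two earlier approaches. The first uses the heat equation. The proof in
\cite{GL2} builds a noncommutative differential calculus with $d^2\ne0$ and
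traces on rapidly decaying kernels. It applies Bismut's local index theorem, and
then compares the superconnection character with the index class by the method
of \cite{GL1}. The latter paper proves Connes' theorem for \'etale groupoids
\cite[Section III.7.$\gamma$]{C}; see also Heitsch \cite{H}.

The second approach starts from the K-theoretic index theorem of Connes and
Skandalis \cite{CS}, which is proved with KK-theory. For holonomy groupoids,
Benameur and Heitsch \cite{BH} translate it into a formula for invariant
currents, using Connes' extension of cyclic cocycles to the K-theory of the
foliation $C^*$-algebra. Carrillo Rouse \cite{CR} refines it, by means of a
Schwartz algebra on the tangent groupoid, to an equality in a group that pairs
with cyclic cocycles. Antonini, Azzali and Skandalis \cite{AAS} recently gave a
derivation from \cite{CS} of the case of a transverse measure.

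The closest antecedent of our argument is \cite{CS}. The transversal
$N\subset X\times\R^{2k}$ of Section \ref{index} is the one with which Connes and
Skandalis define their topological index. The embedding method and the use of
the de Rham operator on spheres go back to Atiyah and Singer \cite{AS}; Baum and
van Erp \cite{BvE} give another reduction to spheres. Index idempotents supported
near the diagonal come from Connes--Moscovici \cite{CM} and Moscovici--Wu
\cite{MW}. Our excision lemma is modeled on the relative index theorem of Gromov
and Lawson \cite{GrL}. Lemmas \ref{trace} and \ref{homotopy} are standard
Chern--Weil theory, with variants in \cite{BH,GL2}, and we prove them in full.
What we add is the observation that excision can be applied directly to the
number $\Delta$, between different groupoids. One then needs neither pushforward
maps and their functoriality nor a product formula for elliptic operators.

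We prove all of Theorem \ref{main}, but we do not recover the small-time limit of
the superconnection form that is also computed in \cite{GL2}. Unlike \cite{GL2},
we make free use of a transversal.

In Section \ref{currents} we transfer $\rho$ to $X$ and construct a trace. In
Section \ref{pairing} we recall the index pairing and establish the formal
properties of $\Delta$. Section \ref{spheres} treats sphere bundles, and Section
\ref{index} completes the proof.

\section{Transverse Currents and Traces}\label{currents}

In this section we express $\nu^*\omega_\rho$ as a distributional form on $X$, and
we show that integration against this form is a closed trace on invariant
smoothing operators.

\subsection{The current on $P/G$}

Let $\tau=TM/T\mathcal F$, of rank $q$, and let $n$ be the dimension of $\rho$.
Write $\rho(\omega)=\int_M\omega\wedge\varrho$, where $\varrho$ is a distributional
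section of $\Lambda^{q-n}\tau^*\otimes o(\tau)$. The hypotheses on $\rho$ say
that $d\varrho=0$ and $r^*\varrho=s^*\varrho$, where $r,s:G\to M$ are the range and
source maps. Hence $\pi^*\varrho$ descends along the quotient map $\mu:P\to X$:
\[
\pi^*\varrho=\mu^*\varrho_X .
\]
The distributional form $\varrho_X$ is closed. It is also \emph{basic}: in each
foliation chart it is pulled back from the space of plaques. Its coefficients
lie in $o(TX/TF)$, which is $o(TX)$ because $TF$ is oriented.

\begin{lemma}\label{class}
The cohomology class of $\varrho_X$ is $\nu^*\omega_\rho$.
\end{lemma}

\begin{proof}
By definition \cite[Section 5.2]{GL2}, $\omega_\rho$ is the class of $\varrho$,
placed in simplicial degree zero, in the double complex of distributional forms
on the nerve of $G$. The action groupoid $P\rtimes G$ maps by $\pi$ to $G$ and by
$\mu$ to the unit groupoid $X$. Both maps are submersions in each simplicial
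degree, so they pull back distributional forms. The second induces a homotopy
equivalence $B\mu:B(P\rtimes G)\to X$, and $\nu\circ B\mu\simeq B\pi$. Now use
$\pi^*\varrho=\mu^*\varrho_X$.
\end{proof}

Choose a disjoint union $T$ of discs transverse to $\mathcal F$ that meets every
leaf, and replace $M$, $G$, $P$ by $T$, $T\times_MG\times_MT$, $P\times_MT$. This
does not change $X$, $F$ or $\varrho_X$, and invariant families of fiberwise
operators correspond bijectively under restriction. So from now on $G$ is
\'etale, $\rho$ is an ordinary closed current on $M$, and $\mu$ is a local
diffeomorphism that maps fibers of $\pi$ into leaves of $F$.

\subsection{The trace}

Consider operators on sections of $\pi^*\Lambda^*T^*M\otimes\mu^*E$ that are
$G$-invariant, act along the fibers of $\pi$, and have coefficients in
$\Lambda^*T^*M$. Let $\cJ$ consist of those given by a smooth kernel on
$P\times_MP$ whose support is compact modulo $G$. Let $\cA$ be spanned by $\cJ$
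and the differential operators. Then $\cA$ is an algebra and $\cJ$ is an ideal.
We grade them by form degree only, and all commutators are graded.

Choose a complement $H$ to $TF$ in $TX$ and a connection on $E$ that preserves
$E^\pm$. Let $\nabla$ be covariant differentiation along the lift of $H$ to $P$,
extended to forms by the Leibniz rule. Near a compact subset of a fiber, $\pi$ is
a product, and there $\nabla$ is $d_M$ plus a fiberwise differential operator with
$1$-form coefficients. Hence $\nabla^2\in\cA^2$, and $[\nabla,\cdot\,]$ preserves
$\cA$ and $\cJ$. More generally, by a \emph{connection} we mean any operator in
$\nabla+\cA^1$ that preserves $E^\pm$. The connections form an affine space,
which does not depend on the choices just made.

For $K\in\cJ$, the pointwise trace $\tr K(p,p)$ descends to a section
$\tr K(x,x)$ of $\Lambda^*(TX/TF)^*$ with values in the leafwise densities. Put
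\[
\Tr K=\int_X\tr K(x,x)\wedge\varrho_X .
\]
Only the component of $K$ of degree $n$ contributes.

\begin{lemma}\label{trace}
If $K\in\cJ$, $A\in\cA$ and $\nabla$ is a connection, then
$\Tr[A,K]=\Tr[\nabla,K]=0$.
\end{lemma}

\begin{proof}
Let $L$ be a compactly supported smooth kernel on $P\times_MP$, not necessarily
invariant. Its average $(\Av L)(p,p')=\sum_gL(pg,p'g)$ is a locally finite sum, by
properness, and lies in $\cJ$. Let $\Tr_ZL\in\Omega^*_c(M)$ be the ordinary
fiberwise trace. Summing over the fibers of $\mu$ gives
\[
\Tr\Av L=\int_P\tr L(p,p)\wedge\pi^*\varrho=\rho(\Tr_ZL).
\]
Choose $\phi\in C^\infty_c(P)$ whose sum over each orbit is $1$, and put
$L=\phi K$. It has compact support, and $\Av L=K$. Since $A$ and $\nabla$ are
invariant, $[A,K]=\Av[A,L]$ and $[\nabla,K]=\Av[\nabla,L]$. Fubini's theorem and
integration by parts give $\Tr_Z[A,L]=0$. The local form of $\nabla$ then gives
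$\Tr_Z[\nabla,L]=d\Tr_ZL$, on which $\rho$ vanishes.
\end{proof}

\section{The Index Pairing}\label{pairing}

In this section we write the left side of Theorem \ref{main} as the integral of a
locally determined form. We deduce that the defect $\Delta$ is a homomorphism on
$\KK^0(X)$ that satisfies a product formula and excision. The bundle $V$ is taken
to be ungraded until Section \ref{index}.

\subsection{The index form}

The fibers of $\pi$ are complete, by cocompactness. The wave operators $e^{itQ}$
propagate with unit speed and depend smoothly on parameters. This has the
following standard consequence \cite{Ch,R}.

\medskip
\noindent{\bf Finite propagation.} {\it Let $f$ be a Schwartz function whose
Fourier transform is supported in $[-\epsilon,\epsilon]$. Then $f(Q)\in\cJ^0$. Its
kernel $f(Q)(p,\cdot)$ is supported in the closed fiberwise $\epsilon$-ball around
$p$, and depends only on the restriction of $Q$ to the $2\epsilon$-ball. It varies
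smoothly when $Q$ does.}
\medskip

Let $w$ be an even function of this kind with $w(0)=1$. Put $w'(\lambda)=\lambda
w(\lambda)$ and $w''(\lambda)=w(\lambda)(1-w(\lambda)^2)/\lambda$. By the
Paley--Wiener theorem, $w^2$, $w'$ and $w''$ are Schwartz functions with Fourier
transforms supported in $[-3\epsilon,3\epsilon]$. On $E^+\oplus E^-$ define
\begin{equation}\label{idem}
e=\begin{pmatrix}w(Q)^2&w''(Q)\\ w'(Q)&1-w(Q)^2\end{pmatrix},\qquad
e_0=\begin{pmatrix}0&0\\0&1\end{pmatrix}.
\end{equation}
As $w'w''=w^2(1-w^2)$, we have $e^2=e$. Also $e-e_0\in\cJ^0$. The index class is
$\Ind D=[e]-[e_0]\in\KK_0(\cJ^0)$.

For an idempotent $e\in e_0+\cJ^0$ and a connection $\nabla$, put
$\nabla_e=e\nabla e$. Then
\begin{equation}\label{curv}
\nabla_e^2=e\nabla^2e+e[\nabla,e]^2\in\cA^2 .
\end{equation}
Since $[\nabla,e_0]=0$, the finite sum
\[
\Ch(e,\nabla)=e\exp\Big(-\frac{\nabla_e^2}{2\pi i}\Big)
-e_0\exp\Big(-\frac{\nabla_{e_0}^2}{2\pi i}\Big)
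\]
lies in $\cJ$. For $e$ as in \eqref{idem}, we call
$\alpha(V)=\tr\Ch(e,\nabla)(x,x)$ the \emph{index form}. The pairing is
\begin{equation}\label{pair}
\langle\ch(\Ind D),\rho\rangle=\Tr\Ch(e,\nabla)=\int_X\alpha(V)\wedge\varrho_X .
\end{equation}

\begin{remark}
Formula \eqref{pair} is the definition in \cite[Section 5.1]{GL2}, which is written
there without passing to a transversal. To see this, note first that the index
projection there is our $e$. The connection there differentiates along a lift of
$H$ to $P$. Two lifts differ by vectors tangent to the $G$-orbits, along which
invariant kernels are constant, so the commutator with $e$ is our $[\nabla,e]$.
The square of that connection is the lift of our $\nabla^2$ plus a derivative
along the orbits, and the term $\mathcal L_{\widetilde T}$ added in \cite{GL2}
cancels this derivative. Thus the curvature is \eqref{curv}. Finally, the trace
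there is $\int_P\Phi\,\tr K(p,p)\wedge\pi^*\varrho$, where $\Phi$ has integral $1$
over each orbit. Integrating over the orbits first gives $\Tr K$.
\end{remark}

\subsection{Homotopy invariance}

\begin{lemma}\label{homotopy}
The number $\Tr\Ch(e,\nabla)$ is constant along smooth paths of idempotents
$e\in e_0+\cJ^0$ and connections $\nabla$.
\end{lemma}

\begin{proof}
Put $a=[\dot e,e]\in\cJ^0$, so that $\dot e=[a,e]$. Then
\[
\frac{d}{dt}\nabla_e=[a,\nabla_e]+b,\qquad b=e\big(\dot\nabla+[\nabla,a]\big)e\in\cA^1 .
\]
With the convention $\nabla_e^0=e$, it follows that for $j\ge0$,
\[
\frac{d}{dt}\nabla_e^{2j}=[a,\nabla_e^{2j}]+[\nabla_e,c],\qquad
c=\sum_{l=0}^{j-1}\nabla_e^{2l}\,b\,\nabla_e^{2(j-1-l)}\in\cA .
\]
Put $\gamma=(2e-1)[\nabla,e]\in\cJ^1$. We have
$\nabla+\gamma=e\nabla e+(1-e)\nabla(1-e)$ and $c=ece$, so
$[\nabla_e,c]=[\nabla,c]+[\gamma,c]$. The same formulas hold for $e_0$, with
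$a=0$, $\gamma=0$, and an element $c_0$ congruent to $c$ modulo $\cJ$. Therefore
\[
\frac{d}{dt}\big(\nabla_e^{2j}-\nabla_{e_0}^{2j}\big)
=[a,\nabla_e^{2j}]+[\gamma,c]+[\nabla,c-c_0].
\]
Each term has trace zero by Lemma \ref{trace}.
\end{proof}

Any two choices of $w$, of the metrics, of $H$ and of the connections are joined
by a smooth path. (Along a path of leafwise metrics, we identify the spinor
bundles smoothly.) So \eqref{pair} depends on none of these choices. It is
additive in $V$. We therefore obtain a homomorphism $\Delta_X:\KK^0(X)\to\C$,
\[
\Delta_X(V)=\int_X\alpha(V)\wedge\varrho_X
-\int_X\widehat A(TF)\ch(V)\wedge\varrho_X .
\]
By Lemma \ref{class}, our task is to show that $\Delta_X=0$.

\subsection{Products and excision}

Regard $\Sph^{2k}$ as a groupoid consisting of units. Then $G\times\Sph^{2k}$ acts on
$P\times\Sph^{2k}$ with quotient $X'=X\times\Sph^{2k}$. The leaves of $X'$ are the
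sets $L\times\{y\}$, with $L$ a leaf of $F$. We use the current
$\rho\times[\Sph^{2k}]$, so that $\varrho_{X'}$ is the pullback of $\varrho_X$.

\begin{lemma}\label{product}
For $\beta\in\KK^0(\Sph^{2k})$, we have
$\Delta_{X'}(V\boxtimes\beta)=\Delta_X(V)\int_{\Sph^{2k}}\ch(\beta)$.
\end{lemma}

\begin{proof}
We may assume that $\beta$ is a vector bundle, with connection $\nabla^\beta$. With
product data on $X'$, the Dirac operator is $Q\otimes1$ and the idempotent is
$e\otimes1$. Its curvature is $\nabla_e^2\otimes1+e\otimes(\nabla^\beta)^2$, and
likewise for $e_0$. Hence
$\alpha(V\boxtimes\beta)=\alpha(V)\wedge\ch(\nabla^\beta)$. The characteristic form
factors in the same way.
\end{proof}

In the next lemma, $X_1$ and $X_2$ are two quotients of the kind we are
considering. They may come from different groupoids. A class in the compactly
supported K-theory of an open subset is extended by zero.

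\begin{lemma}\label{excision}
Suppose that $U$ is an open subset of both $X_1$ and $X_2$. Suppose that the two
foliations, the two leafwise orientations and spin structures, and the forms
$\varrho_{X_1}$ and $\varrho_{X_2}$ agree on $U$. Then
$\Delta_{X_1}(u)=\Delta_{X_2}(u)$ for all $u\in\KK^0_c(U)$.
\end{lemma}

\begin{proof}
Write $u=[W]-[\C^d]$, where the bundle $W$, with its metric and connection, is
trivialized outside a compact set $C\subset U$. Extend $W$ trivially to each
$X_i$. Choose Riemannian metrics on the $X_i$, complements $H$, and connections
on $S$ that agree on a neighborhood $U'\subset U$ of $C$. Take $\delta>0$ so that
the $3\delta$-neighborhood of $C$, in either manifold, lies in $U'$.

By \eqref{curv}, $\Ch(e,\nabla)$ is a polynomial in $e$, $e_0$, $[\nabla,e]$ and the
differential operator $\nabla^2$, of degree bounded in terms of the codimension.
By cocompactness, $\mu$ embeds all fiberwise balls of some fixed radius. So by
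finite propagation, if $\epsilon$ is small enough then the index form at
$x\in X_i$ depends only on the data in the $\delta$-ball around $x$. Use such an
$\epsilon$, and the same $w$, on both manifolds. Then $\alpha(W)-\alpha(\C^d)$
vanishes outside the $\delta$-neighborhood of $C$, and on this neighborhood it is
the same for $X_1$ and $X_2$. The same holds for $\widehat A(TF)(\ch(W)-d)$, if we
use connections on $TF$ that agree on $U'$. Now integrate against
$\varrho_{X_i}$.
\end{proof}

\section{Sphere Bundles}\label{spheres}

In this section we verify the index formula for bundles of round spheres.

Let $B$ be a closed manifold with a closed current, written as a distributional
form $\varrho_B$ with coefficients in $o(TB)$. Let $\xi\to B$ be a Euclidean spin
vector bundle of rank $2m>0$, and let $\varpi:Y\to B$ be the unit sphere bundle of
$\xi\oplus\R$. Take $G=M=B$ and $P=Y$, so that $F$ is the foliation by the fibers
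and $\varrho_Y=\varpi^*\varrho_B$. The isomorphism
\begin{equation}\label{stable}
TF\oplus\R=\varpi^*(\xi\oplus\R)
\end{equation}
gives $TF$ a spin structure.

\begin{proposition}\label{sphere}
$\Delta_Y=0$.
\end{proposition}

\begin{proof}
Put $V_\pm=(S^\pm)^*$. If $x_1,\dots,x_m$ are the formal roots of $TF$, then
$\widehat A(TF)=\prod_j\frac{x_j/2}{\sinh(x_j/2)}$,
\[
\ch V_+-\ch V_-=\prod_j2\sinh(x_j/2),\qquad
\ch V_++\ch V_-=\prod_j2\cosh(x_j/2).
\]
Consequently
\begin{equation}\label{pm}
\widehat A(TF)\ch(V_\pm)=\tfrac12(\theta\pm\chi),
\end{equation}
where $\chi=\prod_jx_j$ is the Euler class and $\theta=\prod_jx_j\coth(x_j/2)$.
Both $\theta$ and $\widehat A(TF)$ are polynomials in the Pontryagin classes with
nonzero constant term. By \eqref{stable}, they are pullbacks of units of
$\HH^{even}(B;\Q)$.

The integral of $\chi$ over a fiber is $2$. By the Leray--Hirsch theorem, $1$ and
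$\chi$ form a basis of $\HH^{even}(Y;\Q)$ over $\HH^{even}(B;\Q)$. By \eqref{pm}, so
do $\ch V_+$ and $\ch V_-$. Since $\ch$ is a rational isomorphism,
$\KK^0(Y)\otimes\Q$ is spanned by the bundles
\[
V=V_\pm\otimes\varpi^*W,\qquad W\text{ a vector bundle on }B .
\]
For such a bundle, integration of \eqref{pm} over the fibers gives
\begin{equation}\label{top}
\int_Y\widehat A(TF)\ch(V)\wedge\varrho_Y=\pm\int_B\ch(W)\wedge\varrho_B .
\end{equation}

It remains to compute the index pairing. Give the fibers their round metrics,
give $V_\pm$ connections that restrict to the Levi-Civita connection on each
fiber, and pull back a connection from $W$. Under the identification
$S\otimes S^*=\End(S)\cong\Lambda^*T^*F\otimes\C$, the Dirac operator twisted by
$S^*=V_+\oplus V_-$ is $d+d^*$ \cite[Section II.5]{LM}. The harmonic forms on
$\Sph^{2m}$ are spanned by $1$ and the volume form, which correspond, up to
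scalars, to $\Id_{S^+}\pm\Id_{S^-}$. Hence the kernel of the Dirac operator on
$S\otimes V_\pm$ is spanned by $\Id_{S^\pm}$, which is a section of
$S^\pm\otimes V_\pm$. So for our bundle $V$, the fiberwise kernels of $Q$ form a
bundle isomorphic to $W$, consisting of sections of $E^\pm$. Let $\Pi$ be the
orthogonal projection onto it.

In local trivializations over $B$, the operator $Q$ is one fixed operator on a
compact sphere. Therefore every Schwartz function of $Q$ lies in $\cJ^0$, and we
may deform $w$ linearly to an even Schwartz function that is $1$ at $0$ and
vanishes on the nonzero spectrum. Then \eqref{idem} becomes $e=e_0\pm\Pi$. We may
also deform $\nabla$ to the connection $\nabla+(2\Pi-1)[\nabla,\Pi]$, which commutes
with $\Pi$. By Lemma \ref{homotopy}, the pairing is now seen to equal
\[
\pm\Tr\Big(\Pi\exp\Big(-\frac{(\Pi\nabla\Pi)^2}{2\pi i}\Big)\Big).
\]
Since $\Pi\nabla\Pi$ is an ordinary connection on $W$, this is the right side of
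\eqref{top}.
\end{proof}

\section{Index Theorem}\label{index}

In this section we find a piece of a sphere bundle inside $X\times\Sph^{2k}$ and
derive Theorem \ref{main}.

\subsection{A neighborhood of the graph}

Suppose that $TF$ has positive rank. Choose an embedding $\iota:X\to\R^{2k}$ with
$2k>\dim X$. Write $\Sph^{2k}=\R^{2k}\cup\{\infty\}$, and let
$\Gamma\subset X'=X\times\Sph^{2k}$ be the graph of $\iota$.

\begin{lemma}\label{tube}
There is a sphere bundle $Y$ as in Section \ref{spheres}, and an identification of
an open neighborhood $U\subset X'$ of $\Gamma$ with an open subset of $Y$, that
satisfy the hypotheses of Lemma \ref{excision}.
\end{lemma}

\begin{proof}
Let $N\to X$ be the orthogonal complement of $d\iota(TF)$ in $X\times\R^{2k}$. Using
the leafwise exponential map, define
\[
\Psi:TF\oplus N\to X',\qquad\Psi(x,v,z)=(\exp_xv,\ \iota(x)+z).
\]
It maps the zero section diffeomorphically onto $\Gamma$. Its derivative there is
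\[
(\dot x,v,z)\mapsto(\dot x+v,\ d\iota(\dot x)+z).
\]
If this vector vanishes then $z=d\iota(v)$, so $z$, $v$ and $\dot x$ all vanish. The
dimensions agree, so the derivative is invertible. As $X$ is compact, for small
$\delta$ the map $\Psi$ takes $U_0=\{|v|<\delta,\ |z|<\delta\}$ diffeomorphically
onto an open neighborhood $U$ of $\Gamma$.

Let $\kappa:B\to X$ be the unit sphere bundle of $N\oplus\R$. Put $\xi=\kappa^*TF$ and
$\varrho_B=\kappa^*\varrho_X$, and form $\varpi:Y\to B$. The bundle $N$ is orientable,
and an orientation identifies $\kappa^*o(TX)$ with $o(TB)$. Stereographic
projection makes $N$ an open subset of $B$ and $TF\oplus N$ an open subset of $Y$,
with $\varpi(x,v,z)=(x,z)$. We check that $\Psi$ matches the structures on
$U_0\subset Y$ with those on $U$.

For fixed $(x,z)$, the point $\Psi(x,v,z)$ stays in one leaf of $X'$. The two
foliations have the same dimension, so they correspond. Along the zero section,
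both leafwise tangent bundles are $TF$, with its given orientation and spin
structure, and $d\Psi$ is the identity on $TF$. Since $U_0$ deformation retracts
onto the zero section, the orientations and spin structures correspond on all of
$U_0$.

Finally, $\Psi^*\varrho_{X'}$ and $\varrho_Y$ are the pullbacks of $\varrho_X$ under the
submersions $(x,v,z)\mapsto\exp_xv$ and $(x,v,z)\mapsto x$. For small $\delta$, these
two maps locally have the same composition with the projection of a foliation
chart onto its space of plaques. As $\varrho_X$ is basic, the pullbacks are equal.
The two identifications of their coefficient bundle with $o(TU_0)$ differ by at
most a sign over each component of $X$, and we choose the orientation of $N$ to
remove this sign.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

If $TF$ has rank zero then $Q=0$, and \eqref{idem} gives
$\alpha(V)=\ch(\nabla^{E^+})-\ch(\nabla^{E^-})$, so there is nothing to prove.
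Assume that the rank is positive and, for the moment, that $V$ is ungraded.

Choose $\beta\in\KK^0(\Sph^{2k})$ of virtual rank zero with
$\int_{\Sph^{2k}}\ch(\beta)\ne0$. Define $f:X'\to\Sph^{2k}$ by
\[
f(x,y)=y-\iota(x),\qquad f(x,\infty)=\infty .
\]
Replacing $\iota$ by $t\iota$ gives a homotopy from $f$ to the projection. Hence
$V\boxtimes\beta=[V]\cdot f^*\beta$ in $\KK^0(X')$.

Let $U$ and $Y$ be as in Lemma \ref{tube}. Since $f^{-1}(0)=\Gamma$, there is an open
ball $O$ around $0$ with $f^{-1}(O)\subset U$. The complement of $O$ in $\Sph^{2k}$ is
contractible, so $\beta$ comes from $\KK^0_c(O)$. Therefore $V\boxtimes\beta$ comes
from a class $u\in\KK^0_c(U)$. The three equalities in \eqref{chain} are now Lemma
\ref{product}, Lemma \ref{excision} and Proposition \ref{sphere}. Thus
$\Delta_X(V)=0$, which by Lemma \ref{class} is the assertion of the theorem.

If $V=V^+\oplus V^-$ is graded, then both sides are additive in the two summands.
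The summand $V^-$ contributes the Dirac operator for the opposite orientation of
$TF$, twisted by the ungraded bundle $V^-$. By the case just proved, its pairing
is $-\int_X\widehat A(TF)\ch(V^-)\,\nu^*\omega_\rho$, as required. \qed

\begin{remark}
For small $\epsilon$, the index form can be computed in foliation charts of $X$,
with no reference to $G$. For operators of small propagation, Lemma \ref{trace}
follows in the same way if $\phi$ is replaced by a partition of unity subordinate
to such charts. This is all that the argument requires on $X$ and $X'$. So with
this choice of idempotent, the identity $\Delta_X=0$ holds for any closed basic
$\varrho_X$, even when the holonomy groupoid of $F$ is not Hausdorff.
\end{remark}

\begin{example}
When $G=M$ is a closed manifold, Theorem \ref{main} is the cohomological index
theorem for families of twisted Dirac operators. When $G$ is a discrete group, it
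is Atiyah's $L^2$-index formula. When $P=G$ is a holonomy groupoid and $\rho$ is a
transverse measure, it is Connes' measured index formula. None of these was used
above, so the argument proves them too.
\end{example}

\begin{thebibliography}{99}

\bibitem{AAS} P. Antonini, S. Azzali and G. Skandalis, Unbounded traces, Connes'
index theorem for measured foliations, and the Godbillon-Vey invariant in
KK-theory, arXiv:2611.24679.

\bibitem{AH} M. Atiyah and F. Hirzebruch, Vector bundles and homogeneous spaces,
Proc. Sympos. Pure Math. 3, Amer. Math. Soc. (1961), 7--38.

\bibitem{AS} M. Atiyah and I. Singer, The index of elliptic operators I, Ann. of
Math. 87 (1968), 484--530.

\bibitem{BvE} P. Baum and E. van Erp, K-homology and Fredholm operators I: Dirac
operators, arXiv:1604.03502.

\bibitem{BH} M.-T. Benameur and J. Heitsch, Index theory and non-commutative
geometry I. Higher families index theory, K-Theory 33 (2004), 151--183.

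\bibitem{CR} P. Carrillo Rouse, Compactly supported analytic indices for Lie
groupoids, arXiv:0803.2060.

\bibitem{Ch} P. Chernoff, Essential self-adjointness of powers of generators of
hyperbolic equations, J. Funct. Anal. 12 (1973), 401--414.

\bibitem{C} A. Connes, Noncommutative Geometry, Academic Press (1994).

\bibitem{CM} A. Connes and H. Moscovici, Cyclic cohomology, the Novikov conjecture
and hyperbolic groups, Topology 29 (1990), 345--388.

\bibitem{CS} A. Connes and G. Skandalis, The longitudinal index theorem for
foliations, Publ. Res. Inst. Math. Sci. 20 (1984), 1139--1183.

\bibitem{GL1} A. Gorokhovsky and J. Lott, Local index theory over \'etale
groupoids, J. Reine Angew. Math. 560 (2003), 151--198.

\bibitem{GL2} A. Gorokhovsky and J. Lott, Local index theory over foliation
groupoids, Adv. Math. 204 (2006), 413--447; arXiv:math/0407246.

\bibitem{GrL} M. Gromov and H. B. Lawson, Positive scalar curvature and the Dirac
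operator on complete Riemannian manifolds, Publ. Math. IH\'ES 58 (1983), 83--196.

\bibitem{H} J. Heitsch, Bismut superconnections and the Chern character for Dirac
operators on foliated manifolds, K-Theory 9 (1995), 507--528.

\bibitem{LM} H. B. Lawson and M.-L. Michelsohn, Spin Geometry, Princeton
University Press (1989).

\bibitem{MW} H. Moscovici and F. Wu, Localization of topological Pontryagin
classes via finite propagation speed, Geom. Funct. Anal. 4 (1994), 52--92.

\bibitem{R} J. Roe, Finite propagation speed and Connes' foliation algebra, Math.
Proc. Cambridge Philos. Soc. 102 (1987), 459--466.

\end{thebibliography}

\end{document}
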